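\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\qr}{\mathbb{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cov}{Cov}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\nin}{\noindent}
\newcommand{\sub}{\subseteq}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cee}{{\mathcal C}}
\newcommand{\eee}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{A note on Sahi's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that increasing events $\A,\B,\cee\sub\{0,1\}^n$ satisfy, under any product
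probability measure $\mu$,
\[
\mu(\A\B\cee)-\mu(\A)\mu(\B)\mu(\cee)\le
4\,[\cov(\A\B,\cee)+\cov(\A\cee,\B)+\cov(\B\cee,\A)].
\]
With $1$ in place of $4$, this would be the three-event case of a conjecture of S.\ Sahi.
We also show that
\[
\mu(\A)\cov(\B,\cee)^2\le 100\,[\cov(\A\B,\cee)+\cov(\A\cee,\B)],
\]
which, when the right side is zero, is a theorem of J.\ Kahn. Both inequalities extend to
limits of increasing images of product measures, and the first has a version for any number
of events.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

In answering a question of Steif, Kahn \cite{Kahn} proved a statement about independence
among three increasing events, and observed that it is a degenerate case of a correlation
inequality conjectured by Sahi \cite{Sahi}. Here we pass from independence to inequalities.
We will:

\mn
(i) give a quantitative, dimension-free form of Kahn's theorem (Theorem~\ref{Tstable}),
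and so extend that theorem to limits of the measures it covers;

\mn
(ii) prove Sahi's inequality for three events to within a factor of $4$
(Theorem~\ref{Tsahi}); and

\mn
(iii) do the same for $k$ events, with a factor depending only on $k$
(Corollary~\ref{Call}).

\mn
\emph{Background.}
Let $\mu$ be a probability measure on $\Omega=\{0,1\}^n$, whose points we also regard as
subsets of $[n]$. Script capitals always denote increasing events. We write $\A\B$ for
$\A\cap\B$ and $\mu_\A$ for $\mu$ conditioned on $\A$, and set
\[
\cov(\A,\B)=\mu(\A\B)-\mu(\A)\mu(\B).
\]
The measure $\mu$ is \emph{positively associated} (PA) if all such covariances are
nonnegative. Product measures have this property by Harris' Inequality \cite{Harris}, and
so do the \emph{FKG} (that is, log-supermodular) measures \cite{FKG}.

\mn
\emph{Underlying independents.}
Following \cite{Kahn}, call $\mu$ \emph{FUI} if it is the image of a product measure on some
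$\{0,1\}^N$ under an increasing map, and \emph{UI} if it is a limit of FUI measures on
$\Omega$. Then
\[
\text{FKG}\ \Rightarrow\ \text{FUI}\ \Rightarrow\ \text{UI}\ \Rightarrow\ \text{PA};
\]
for the first implication see \cite{Kahn} or \cite[Proposition 3.1]{Gladkov}.
Our starting point is the main result of \cite{Kahn}.

\begin{thm}[Kahn]\label{TKahn}
If $\mu$ is FUI, $\mu(\A)>0$ and $\cov(\A\B,\cee)=\cov(\A\cee,\B)=0$, then
$\cov(\B,\cee)=0$.
\end{thm}

\nin
Kahn used this to show that $\mu_3$, the law of the set of fixed points of a uniform
permutation of $[3]$, is not FUI, though it is PA \cite{FDS}. Gladkov \cite{Gladkov} later
showed that $\mu_3$ is not even UI. His tool was a quadratic inequality for increasing events
whose pairwise intersections all coincide.

Both proofs of Theorem~\ref{TKahn} in \cite{Kahn} rest on the equality case of Harris'
Inequality: independent increasing events depend on disjoint sets of coordinates.
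(For equality in the FKG Inequality see Chan and Pak \cite{CP}.) This gives no information
about events that are only nearly independent, so the proofs do not pass to limits. As far
as we know, Theorem~\ref{TKahn} had not been established for UI measures. Our first result
does this, with an explicit bound.

\begin{thm}\label{Tstable}
Let $\mu$ be UI and $\Delta=\cov(\A\B,\cee)+\cov(\A\cee,\B)$. Then
\begin{equation}\label{square}
\mu(\A)\cov(\B,\cee)^2\le 100\,\Delta .
\end{equation}
More precisely, if $\mu(\A\B\cee)>0$ and $\eps=\Delta/\mu(\A\B\cee)$, then
\begin{equation}\label{root}
\sqrt{\mu_\cee(\B)}-\sqrt{\mu(\B)}\le 5\sqrt{\eps}.
\end{equation}
\end{thm}

\begin{cor}
Theorem~\ref{TKahn} holds for every UI measure.
\end{cor}

\nin
\emph{Aside.}
The dependence on $\eps$ in \eqref{root} is of the right order. Take three independent
coordinates with means $\delta^2,\delta,\delta$, and let $\A,\B,\cee$ consist of the sets
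meeting $\{2,3\}$, $\{1,3\}$, $\{1,2\}$ respectively. As $\delta\to0$ we have
$\mu(\A\B\cee)\sim\delta^2$ and $\Delta\sim2\delta^3$, so $\eps\sim2\delta$, while
$\mu(\B)\sim\delta$ and $\mu_\cee(\B)\sim2\delta$.

\mn
\emph{Sahi's Conjecture.}
For three events, the conjecture of \cite{Sahi} can be written as follows. (This case goes
back to Richards \cite{Richards}, whose proof was incomplete.)

\begin{conj}\label{Csahi}
For any product measure $\mu$,
\begin{equation}\label{sahi}
\mu(\A\B\cee)-\mu(\A)\mu(\B)\mu(\cee)\le
\cov(\A\B,\cee)+\cov(\A\cee,\B)+\cov(\B\cee,\A).
\end{equation}
\end{conj}

\nin
It is known when each event has a single minimal element \cite{Sahi}, and Lieb and Sahi
\cite{LS} proved its analogue for Lebesgue measure on $[0,1]^2$. For general events,
Theorem~\ref{TKahn} shows that the left side of \eqref{sahi} vanishes whenever the right side
does. We know of no earlier bound on the ratio of the two sides that is independent of the
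measure. Our main result supplies one, for any number of events.

\begin{thm}\label{Tsahi}
Let $\mu$ be UI and $k\ge3$. Given $\A_1,\ldots,\A_k$, set
\[
\W=\bigcap_{i}\A_i,\qquad \B_i=\bigcap_{l\ne i}\A_l,\qquad
\Gamma=\sum_{i}\cov(\A_i,\B_i),\qquad K=\binom k2+1 .
\]
If $\Gamma<\mu(\W)$, then
\begin{equation}\label{power}
\prod_i\mu(\A_i)\ge\mu(\W)\Bigl(1-\frac{\Gamma}{\mu(\W)}\Bigr)^{K};
\end{equation}
and in all cases
\begin{equation}\label{linear}
\mu(\W)-\prod_i\mu(\A_i)\le K\,\Gamma .
\end{equation}
In particular, \eqref{sahi} holds when its right side is multiplied by $4$.
\end{thm}

Since \eqref{linear} is multilinear in the indicators of the $\A_i$, it also holds for
nonnegative increasing functions. Positive association alone does not give it, with any
constant. Indeed, under $\mu_3$ the three events of the Aside make the right side of
\eqref{sahi} zero and the left side $1/6-1/8$. (This is Kahn's example, and we recover
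Gladkov's result that $\mu_3$ is not UI.)

To state the conjecture for $k$ events, let $\sigma$ be a permutation of $[k]$ and put
\[
\Delta_\sigma=\mu(\W)-\prod_{S}\mu\Bigl(\bigcap_{i\in S}\A_i\Bigr),
\]
where $S$ runs over the cycles of $\sigma$. Let $\Sigma_{\rm odd}$ and $\Sigma_{\rm even}$
be the sums of $\Delta_\sigma$ over those $\sigma$ with an odd and an even number of cycles,
respectively. The two sums have equally many terms, so the functional conjectured in
\cite{Sahi} to be nonnegative is $\Sigma_{\rm even}-\Sigma_{\rm odd}$.

\begin{cor}\label{Call}
For UI $\mu$ and $k\ge3$,
\[
\Sigma_{\rm odd}\le\binom{k-1}2\Bigl(\binom k2+1\Bigr)\,\Sigma_{\rm even}.
\]
\end{cor}

\nin
\emph{Proof.}
Positive association gives $0\le\Delta_\sigma\le\Delta_{\rm id}$, and $\Delta_\sigma=0$ when
$\sigma$ is a $k$-cycle. Hence
\[
\Sigma_{\rm odd}\le\bigl(k!/2-(k-1)!\bigr)\Delta_{\rm id}
=(k-2)!\binom{k-1}2\Delta_{\rm id}.
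\]
The permutations of cycle type $(1,k-1)$ contribute $(k-2)!\,\Gamma$ to $\Sigma_{\rm even}$,
and \eqref{linear} says that $\Delta_{\rm id}\le K\Gamma$.\qed

\mn
\emph{What remains.}
We have not proved Conjecture~\ref{Csahi}. Equality holds in \eqref{sahi} when $\A,\B$ are
independent and $\cee=\A\cup\B$, so the best constant for three events lies in $[1,4]$.
Also, \eqref{sahi} rearranges to $\mu(\A)\cov(\B,\cee)\le\Delta$, and we do not know whether
the square in \eqref{square} can be removed at the price of a larger constant.

\medskip
The two theorems are proved in Section~\ref{Proofs}, by the same method. We run several
copies of a sequential coupling proof of Harris' Inequality on one sample, condition on
their all succeeding, and compare relative entropies. The tools have precedents. Sequential
monotone couplings are classical; the ``cost'' used below is a discrete, one-sided relative
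of the energy of F\"ollmer's drift (see Lehec \cite{Lehec}); and coordinatewise couplings
were combined with entropy in \cite{GRST} to prove the Four Functions Theorem (see also
\cite{HKS}).

\section{Proofs}\label{Proofs}

We begin by reducing to \eqref{root} and \eqref{power}. Inequality \eqref{linear} is trivial
if $\Gamma\ge\mu(\W)$, and otherwise follows from \eqref{power} and $(1-t)^K\ge1-Kt$.
For \eqref{square} we use $\mu(\A)\mu(\B\cee)\le\mu(\A\B\cee)$ and
$0\le\cov(\B,\cee)\le\mu(\B\cee)$. If $\mu(\A\B\cee)=0$, these show that the left side of
\eqref{square} is zero. Otherwise \eqref{root} gives
\[
\cov(\B,\cee)=\mu(\cee)\bigl(\mu_\cee(\B)-\mu(\B)\bigr)
\le\mu(\cee)\cdot2\sqrt{\mu_\cee(\B)}\cdot5\sqrt\eps\le10\sqrt{\eps\,\mu(\B\cee)},
\]
whence $\mu(\A)\cov(\B,\cee)^2\le100\,\eps\,\mu(\A\B\cee)=100\Delta$.

Both sides of \eqref{root} and \eqref{power} are continuous in $\mu$ where the hypotheses
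hold, and increasing maps pull increasing events back to increasing events. So
\emph{from now on $\mu$ is a product measure}, with marginals $p_1,\ldots,p_n$. Discarding
constant coordinates, we assume $0<p_j<1$.

Logarithms are natural, and $L(\eee)=\log(1/\mu(\eee))$. We use $D(\cdot\|\cdot)$ for
relative entropy, and $d(q\|p)$ for its value on Bernoulli laws with means $q$ and $p$. As a
function of $q$, $d(q\|p)$ is convex and nonnegative, vanishes at $p$, and increases on
$[p,1]$. We will need the chain rule for $D$, and the fact that $D$ does not increase when
both measures are pushed forward by the same map; see e.g.\ \cite{CT}.

\mn
\emph{\textbf{Thinnings.}}
Let $x=(x_1,\ldots,x_n)$ be uniform on $[0,1]^n$ under $\pr$, and set
$X_j=\one_{\{x_j\le p_j\}}$, so that $X=(X_1,\ldots,X_n)$ has law $\mu$. Write $x_{<j}$ for
$(x_1,\ldots,x_{j-1})$, and similarly for other vectors. A \emph{thinning} is a random
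$Y\in\Omega$ of the form
\[
Y_j=\one_{\{x_j\le\tau_j\}},\quad\text{with $\tau_j\in[0,p_j]$ a function of $X_{<j}$.}
\]
Every thinning is contained in $X$. The union of two thinnings is a thinning, whose
thresholds are the maxima of the two given ones. Only finitely many threshold values will
occur, so one may replace each $x_j$ by the interval between consecutive values in which it
lies; all probability spaces are then finite.

For nonempty $\eee$, let $\pr_\eee=\pr(\,\cdot\mid X\in\eee)$ and
\[
\alpha_j=\pr_\eee(X_j=1\mid X_{<j}),
\]
with $\alpha_j=p_j$ at values of $X_{<j}$ that are impossible under $\pr_\eee$. Since $\eee$
is increasing, $\alpha_j\ge p_j$. So we may define a thinning $Y^\eee$ by
\[
\tau_j=p_j^2/\alpha_j .
\]
Note that $Y^\Omega=X$.

Under $\pr_\eee$, given $X$, the $x_j$'s are independent, each uniform on $[0,p_j]$ or
$(p_j,1]$ according to the value of $X_j$. Therefore
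\begin{equation}\label{fair}
\pr_\eee(Y^\eee_j=1\mid x_{<j})=\alpha_j\cdot\tau_j/p_j=p_j .
\end{equation}
Thus $Y^\eee$ has law $\mu$ under $\pr_\eee$; that is,
\begin{equation}\label{law}
\pr(X\in\eee,\ Y^\eee=S)=\mu(\eee)\mu(S)\qquad\text{for all }S\in\Omega .
\end{equation}
For any (increasing) $\F$, $Y^\eee\in\F$ implies $X\in\F$. So \eqref{law} gives
\begin{equation}\label{fail}
\pr(X\in\eee\F,\ Y^\eee\notin\F)=\cov(\eee,\F),
\end{equation}
which exhibits the covariance as the probability that a coupling fails.

\mn
\emph{\textbf{Costs.}}
Fix a nonempty $\W$ and an event $G\sub\{X\in\W\}$ of positive probability, determined by
$X$ and finitely many thinnings. Set
\[
\qr=\pr(\,\cdot\mid G),\qquad h=\log\frac{\mu(\W)}{\pr(G)} .
\]
For a thinning $Y$, let
\[
\pi_j(Y)=\qr(Y_j=1\mid x_{<j}),\qquad
c_j(Y)=d\bigl(\max\{\pi_j(Y),p_j\}\,\big\|\,p_j\bigr),
\]
and define the \emph{cost} of $Y$ to be
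\[
c(Y)=\ex_\qr\sum_{j=1}^n c_j(Y).
\]
We need an upper bound on costs, a lower bound, and an inequality for unions.

\begin{lemma}\label{Lupper}
If $\eee\supseteq\W$, then $c(Y^\eee)\le L(\W)-L(\eee)+h$. In particular,
$c(X)\le L(\W)+h$.
\end{lemma}

\nin
\emph{Proof.}
Since $\qr$ is $\pr_\eee$ conditioned on $G$,
\[
D(\qr\|\pr_\eee)=\log\frac{\mu(\eee)}{\pr(G)}=L(\W)-L(\eee)+h .
\]
On the other hand, the chain rule gives
\[
D(\qr\|\pr_\eee)=\ex_\qr\sum_j
D\bigl(\qr(x_j\in\cdot\mid x_{<j})\,\big\|\,\pr_\eee(x_j\in\cdot\mid x_{<j})\bigr).
\]
Given $x_{<j}$, the bit $Y^\eee_j$ is a function of $x_j$. So by \eqref{fair} the $j$th
summand is at least $d(\pi_j(Y^\eee)\|p_j)$, which is at least $c_j(Y^\eee)$.\qed

\begin{lemma}\label{Llower}
Let $Y$ be a thinning with $\qr(Y\in\F)=1$. Then there is a probability measure $\lambda^*$
on $\F$ that stochastically dominates the law of $Y$ under $\qr$ and satisfies
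\[
D(\lambda^*\|\mu_\F)\le c(Y)-L(\F).
\]
In particular, $c(Y)\ge L(\F)$.
\end{lemma}

\nin
\emph{Proof.}
Work under $\qr$, and write $\pi_j=\pi_j(Y)$. Let $u_1,\ldots,u_n$ be uniform on $[0,1]$,
independent of each other and of $x$. Define $Y^*\supseteq Y$ by setting $Y^*_j=1$ iff
either $Y_j=1$, or $\pi_j<p_j$ and $u_j\le(p_j-\pi_j)/(1-\pi_j)$. Then
\[
\qr(Y_j^*=1\mid x_{<j},u_{<j})=\max\{\pi_j,p_j\}.
\]
Let $\lambda^*$ be the law of $Y^*$. Since $Y^*_{<j}$ is determined by $(x_{<j},u_{<j})$,
the chain rule and Jensen's Inequality give
\[
D(\lambda^*\|\mu)=\ex_\qr\sum_j d\bigl(\qr(Y^*_j=1\mid Y^*_{<j})\,\big\|\,p_j\bigr)\le c(Y).
\]
As $\F$ is increasing, $\lambda^*$ is supported on $\F$, and so
$D(\lambda^*\|\mu_\F)=D(\lambda^*\|\mu)-L(\F)$.\qed

\begin{lemma}\label{Lunion}
For any thinnings $Y^1,\ldots,Y^k$,
\[
\sum_{i<l}c(Y^i\cup Y^l)\le\sum_i c(Y^i)+\binom{k-1}{2}c(X).
\]
\end{lemma}

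\nin
\emph{Proof.}
Fix $j$ and $x_{<j}$. Then $c_j(Y)$ is a nonnegative, nondecreasing function of the
threshold $\tau_j$ of $Y$, and the function is the same for all thinnings $Y$. So, with
$\gamma_i=c_j(Y^i)$,
\[
c_j(Y^i\cup Y^l)=\max\{\gamma_i,\gamma_l\}\qquad\text{and}\qquad 0\le\gamma_i\le c_j(X).
\]
Relabeling so that $\gamma_1\le\cdots\le\gamma_k$, we have
\[
\sum_{i<l}\max\{\gamma_i,\gamma_l\}=\sum_{l=2}^k(l-1)\gamma_l
\le\sum_{l=1}^k\gamma_l+c_j(X)\sum_{l=2}^k(l-2).
\]
The last sum is $\binom{k-1}2$. Now sum over $j$ and take expectations.\qed

\mn
\emph{\textbf{Proof of Theorem~\ref{Tsahi}.}}
Assume $\Gamma<\mu(\W)$. Let $Y^i=Y^{\A_i}$ and
\[
G=\{X\in\W,\ \text{and}\ Y^i\in\B_i\ \text{for all $i$}\}.
\]
Since $\A_i\B_i=\W$, \eqref{fail} gives
\begin{equation}\label{Gbig}
\pr(G)\ge\mu(\W)-\Gamma>0 .
\end{equation}
The key observation is that on $G$, for $i\ne l$,
\[
Y^i\cup Y^l\in\B_i\B_l=\W .
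\]
So Lemmas \ref{Llower}, \ref{Lunion} and \ref{Lupper}, in this order, yield
\begin{align*}
\binom k2L(\W)&\le\sum_{i<l}c(Y^i\cup Y^l)
\le\sum_ic(Y^i)+\binom{k-1}2c(X)\\
&\le\Bigl(k+\binom{k-1}2\Bigr)\bigl(L(\W)+h\bigr)-\sum_iL(\A_i).
\end{align*}
As $k+\binom{k-1}2=\binom k2+1=K$, this says $\sum_iL(\A_i)\le L(\W)+Kh$, or
\[
\prod_i\mu(\A_i)\ge\mu(\W)\bigl(\pr(G)/\mu(\W)\bigr)^K .
\]
With \eqref{Gbig}, this gives \eqref{power}.\hfill$\blacksquare$

\mn
\emph{\textbf{Proof of Theorem~\ref{Tstable}.}}
Let $\W=\A\B\cee$. We may assume $\eps\le1/25$, since otherwise \eqref{root} is trivial.
The plan is to show that $\mu_{\A\cee}$ nearly dominates $\mu_\cee$. Conditioning on $\A\cee$
hardly raises the probability of $\B$, so the same will then be true of conditioning on
$\cee$.

This time take
\[
G=\{X\in\W,\ Y^\B\in\A\cee,\ Y^\cee\in\A\B,\ Y^{\A\B}\in\cee\}.
\]
By \eqref{fail},
\[
\pr(G)\ge\mu(\W)-\cov(\A\cee,\B)-2\cov(\A\B,\cee)\ge(1-2\eps)\mu(\W),
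\]
so
\begin{equation}\label{hsmall}
h\le2\eps/(1-2\eps)\le9\eps/4 .
\end{equation}

On $G$, both $Y^\B\cup Y^\cee$ and $Y^{\A\B}\cup Y^\cee$ lie in $\W$, so by
Lemma~\ref{Llower} each has cost at least $L(\W)$. Applying Lemma~\ref{Lunion} to
$Y^\B,Y^\cee,Y^{\A\B}$, and then Lemma~\ref{Lupper}, we can bound the cost of the third
union:
\begin{align*}
c(Y^\B\cup Y^{\A\B})&\le c(Y^\B)+c(Y^\cee)+c(Y^{\A\B})+c(X)-2L(\W)\\
&\le\bigl[L(\W)-L(\B)\bigr]+\bigl[L(\W)-L(\cee)-L(\A\B)\bigr]+4h\\
&\le L(\A\cee)+4h,
\end{align*}
where the last line uses Harris' Inequality in each bracket. This union lies in $\A\cee$ on
$G$ (since $Y^\B$ does), and it contains $Y^{\A\B}$. So, with $\lambda$ the law of
$Y^{\A\B}$ under $\qr$, Lemma~\ref{Llower} provides a $\lambda^*$ with
\begin{equation}\label{upperlaw}
\lambda(\B)\le\lambda^*(\B)\qquad\text{and}\qquad D(\lambda^*\|\mu_{\A\cee})\le4h .
\end{equation}

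Next, $\lambda$ is supported on $\cee$, and for $S\in\cee$, \eqref{law} and Harris'
Inequality give
\[
\lambda(S)\le\frac{\mu(\A\B)\mu(S)}{\pr(G)}
=\frac{\mu(\A\B)\mu(\cee)}{\pr(G)}\,\mu_\cee(S)\le e^h\mu_\cee(S).
\]
Hence
\begin{equation}\label{lowerlaw}
D(\lambda\|\mu_\cee)\le h .
\end{equation}

Any two probability measures $\rho,\rho'$ on $\Omega$ satisfy
\[
\bigl(\sqrt{\rho(\B)}-\sqrt{\rho'(\B)}\bigr)^2\le
\sum_{S\in\Omega}\bigl(\sqrt{\rho(S)}-\sqrt{\rho'(S)}\bigr)^2\le D(\rho\|\rho').
\]
(The first step is the triangle inequality in $\ell^2(\B)$, and the second follows from
$\log t\ge2(1-t^{-1/2})$.) Combining this with \eqref{lowerlaw} and \eqref{upperlaw}, we get
\begin{equation}\label{dominate}
\sqrt{\mu_\cee(\B)}\le\sqrt{\lambda(\B)}+\sqrt h\le\sqrt{\lambda^*(\B)}+\sqrt h
\le\sqrt{\mu_{\A\cee}(\B)}+3\sqrt h .
\end{equation}

Finally, $\cov(\A\cee,\B)\le\eps\mu(\W)$ says that $\mu(\B)\ge(1-\eps)\mu_{\A\cee}(\B)$.
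So
\[
\sqrt{\mu_{\A\cee}(\B)}-\sqrt{\mu(\B)}\le1-\sqrt{1-\eps}\le\eps\le\sqrt\eps/5 .
\]
With \eqref{dominate} and \eqref{hsmall}, this bounds the left side of \eqref{root} by
$(9/2+1/5)\sqrt\eps\le5\sqrt\eps$.\hfill$\blacksquare$

\end{document}
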